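\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\pfr}[1]{\langle\!\langle #1]]}
\newcommand{\CC}{\mathcal{C}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Totally linked Pfister forms]{Totally linked Pfister forms in characteristic two: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chapman, Dolphin and Laghribi proved that, for $n>1$, two non-isometric
anisotropic $n$-fold Pfister forms over a field of characteristic $2$ can be
made to share all their quadratic splitting fields over an extension where they
are still anisotropic and non-isometric. We give a short proof whose only
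substantial input is the Cassels--Pfister subform theorem. It yields one
extension that serves for all pairs of forms at once. The same argument shows
that total separable linkage and total inseparable linkage are independent, and
it gives the corresponding examples of quaternion algebras.

\medskip\noindent
\emph{Mathematics Subject Classification (MSC 2010):} 11E81; 11E04, 16K20.
\end{abstract}

\maketitle

\section{Introduction}

A quadratic extension of a field $F$ embeds in a quaternion $F$-algebra exactly
when the norm form of the algebra, which is a $2$-fold Pfister form, becomes
hyperbolic over it. Asking whether a quaternion algebra is determined by its
subfields is therefore a special case of asking whether an $n$-fold Pfister form
is determined by its quadratic splitting fields. Forms with the same quadratic
splitting fields are called totally linked. In characteristic $2$ one obtains two
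weaker notions by allowing only separable, or only inseparable, extensions.

In \cite[\S2]{GS}, Garibaldi and Saltman presented non-isomorphic totally linked
quaternion algebras in characteristic not $2$, attributing the observation to
Rost, McKinnie, Wadsworth, Schacher and Goldstein. Meyer \cite{Meyer} produced
infinite families, and Tikhonov \cite{Tikhonov} used Severi--Brauer varieties to
treat algebras of any prime degree different from the characteristic. For Pfister
forms in characteristic $2$, Chapman, Dolphin and Laghribi proved the following
\cite[(5.7)]{CDL}. If $n>1$ and $\pi,\pi'$ are non-isometric anisotropic $n$-fold
Pfister forms over $F$, then over some extension of $F$ they are anisotropic,
non-isometric, and totally separably and inseparably linked. They also showed
that neither kind of total linkage implies the other.

Their proof keeps $\pi$ and $\pi'$ apart by keeping a third Pfister form
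anisotropic. To obtain this form they first extend $F$ until the anisotropic part
of $\pi\perp\pi'$ is similar to an $n$-fold Pfister form \cite[(5.6)]{CDL}. That
step uses the generic splitting tower, the description of the forms that are
hyperbolic over their own function fields, the Arason--Pfister Hauptsatz and the
separation theorem of Hoffmann and Laghribi \cite{HL}. The quadratic form
arguments in \cite{GS} and \cite{Meyer}, and the later one of Chapman and Dolphin
\cite[\S4]{CD}, also rely on such a third form, and so they assume or first
arrange that the given forms have a common $(n-1)$-fold factor.

In this article we prove the theorem without a third form and without any of
these tools (Theorem \ref{thm:main}). We also need no description of the Witt
kernels of quadratic extensions. The idea is as follows. To make a quadratic
extension $K/F$ split a Pfister form, one passes to the function field of a
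suitable quadric. This preserves the anisotropy of $n$-fold Pfister forms, and it
does so \emph{over every extension $M/F$ for which $K\otimes_FM$ is a field}.
Taking $M=F(\pi)$, where $\pi$ is isotropic and $\pi'$ is not, shows that the two
forms stay distinct. Taking for $M$ a second quadratic extension gives the
independence results (Corollary \ref{cor:indep}), and replaces the case analysis
in \cite[(4.2)--(4.4)]{CDL}.

This change of base field is our contribution; the other ingredients are known.
The quadrics are those of \cite{CDL}, which go back to \cite{GS}, and the way the
subform theorem is applied to them over $F$ itself is taken from these papers.
The tower of fields is of the kind introduced by Merkurjev (see
\cite[\S38]{EKM}), and we present it as in the usual construction of
existentially closed structures. Making \emph{every} quadratic extension a
splitting field is an idea that appears for division algebras in \cite{Meyer},
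\cite{Tikhonov} and \cite{BGL}. No result of \cite{CDL} is used in our proofs.

\section{Preliminaries on quadratic forms}

We fix an integer $n>1$. Fields have characteristic $2$, except in Remark
\ref{rem:not2}. For a field $F$ we put $\wp(F)=\{x^2+x\mid x\in F\}$. Standard
facts about quadratic forms are quoted from \cite{EKM}.

We write $[a,b]$ for the form $ax^2+xy+by^2$ and $\qf{c_1,\ldots,c_m}$ for the
form $\sum c_ix_i^2$. A quadratic form is \emph{nonsingular} if its polar form is
nondegenerate, and \emph{regular} if it is anisotropic on the radical of its
polar form. It \emph{dominates} every form isometric to its restriction to a
subspace. The \emph{Arf invariant} of $[a_1,b_1]\perp\ldots\perp[a_m,b_m]$ is the
class of $\sum a_ib_i$ in $F/\wp(F)$. It depends only on the isometry class of
the form, and it does not change when the form is scaled \cite[\S13]{EKM}.

For $a\in F$ and $b_1,\ldots,b_{n-1}\in F^\times$, the \emph{$n$-fold Pfister
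form} $\pi=\pfr{b_1,\ldots,b_{n-1},a}$ is the orthogonal sum of the $2^{n-1}$
forms $(\prod_{i\in I}b_i)[1,a]$, where $I\subseteq\{1,\ldots,n-1\}$. Thus $\pi$
has dimension $2^n$ and trivial Arf invariant, and
\begin{equation}\label{eq:pi}
\pi=[1,a]\perp\pi_0
\end{equation}
with $\pi_0$ nonsingular and nonzero. An isotropic Pfister form is hyperbolic
\cite[(9.10)]{EKM}. We count the hyperbolic form of dimension $2^n$ among the
$n$-fold Pfister forms. An extension $K/F$ \emph{splits} $\pi$ if $\pi_K$ is
hyperbolic.

\section{Quadratic splitting fields}

Let $\pi$ be as in \eqref{eq:pi} and let $K/F$ be a quadratic field extension.
Write $K=F(\theta)$, where $\theta^2+\theta=c$ or $\theta^2=c$ for some $c\in F$,
and set
\[
\rho(\pi,K)=
\begin{cases}
[1,a+c]\perp\pi_0 & \text{if }\theta^2+\theta=c,\\
\qf{1,c}\perp\pi_0 & \text{if }\theta^2=c.
\end{cases}
\]
This form has dimension $2^n$ and represents $1$. The choices made in defining it
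will not matter.

\begin{lemma}\label{lemma:rho}
Let $\rho=\rho(\pi,K)$.
\begin{enumerate}[$(a)$]
\item If $\rho$ is isotropic, then $K$ splits $\pi$.
\item If $M/F$ is a field extension such that $K\otimes_FM$ is a field, then
$\rho_M$ is regular and is not isometric to an $n$-fold Pfister form.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Write $\pi(x,y,w)=x^2+xy+ay^2+\pi_0(w)$. In the separable and the
inseparable case respectively, we have
\[
\rho(x,y,w)=\pi_K(x+\theta y,\,y,\,w)\qquad\text{and}\qquad
\rho(x,y,w)=\pi_K(x+\theta y,\,0,\,w).
\]
Since $\theta\notin F$, an isotropic vector of $\rho$ gives an isotropic vector
of $\pi_K$.

$(b)$ In the separable case, $\rho_M$ is nonsingular with Arf invariant $c$, and
$c\notin\wp(M)$. In the inseparable case, $\rho_M$ is singular, and its
restriction to the radical of its polar form is $\qf{1,c}$, which is anisotropic
because $c\notin M^2$.
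\end{proof}

\section{Function fields of quadrics}

For an irreducible quadratic form $\rho$ over $F$ of dimension at least $3$, let
$F(\rho)$ be the function field of the projective quadric $\rho=0$. The form
$\rho$ is isotropic over $F(\rho)$. If $\rho$ stays irreducible over an extension
$M/F$, then $F(\rho)\subseteq M(\rho)$. If in addition $M/F$ is finite, then
$M\otimes_FF(\rho)$ is a field, namely $M(\rho)$. For $n$-fold Pfister forms and
for the forms $\rho(\pi,K)$, irreducibility holds over every $M$. Indeed, these
forms dominate $\qf{1}\perp\pi_0$, so over an algebraic closure they dominate the
irreducible form $x^2+yz$.

We use the following textbook facts. The third is the subform theorem.

\begin{thm}[{\cite[(7.15), (22.9), (22.5)]{EKM}}]\label{thm:facts}
Let $\varphi$ and $\rho$ be quadratic forms over $F$, with $\varphi$ anisotropic
and $\rho$ irreducible of dimension at least $3$.
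\begin{enumerate}[$(a)$]
\item The form $\varphi$ stays anisotropic over purely transcendental extensions.
\item If $\rho$ is regular and isotropic, then $F(\rho)/F$ is purely
transcendental.
\item If $\rho$ is anisotropic and $\varphi_{F(\rho)}$ is hyperbolic, then
$\varphi$ dominates $st\rho$ for all nonzero values $s$ of $\varphi$ and $t$ of
$\rho$.
\end{enumerate}
\end{thm}

\begin{lemma}\label{lemma:subform}
Let $\tau$ be an anisotropic $n$-fold Pfister form over $F$, and let $\rho$ be an
irreducible regular form of dimension $2^n$ that represents $1$. If
$\tau_{F(\rho)}$ is isotropic, then $\rho\simeq\tau$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:facts}, $(a)$ and $(b)$, the form $\rho$ is anisotropic. As
$\tau_{F(\rho)}$ is hyperbolic, part $(c)$ with $s=t=1$ shows that $\tau$
dominates $\rho$. The two forms have the same dimension, so they are isometric.
\end{proof}

\begin{prop}\label{prop:key}
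Let $\pi$ be an $n$-fold Pfister form over $F$, let $K/F$ be a quadratic field
extension, and let $\rho=\rho(\pi,K)$.
\begin{enumerate}[$(i)$]
\item If $M/F$ is a field extension such that $K\otimes_FM$ is a field, then
anisotropic $n$-fold Pfister forms over $M$ stay anisotropic over $M(\rho)$.
\item Non-isometric $n$-fold Pfister forms over $F$ stay non-isometric over
$F(\rho)$.
\end{enumerate}
\end{prop}

\begin{proof}
Part $(i)$ follows from Lemma \ref{lemma:rho}, $(b)$ and Lemma
\ref{lemma:subform} applied over $M$.

For $(ii)$, let $\sigma\not\simeq\tau$ be $n$-fold Pfister forms over $F$. They
are not both hyperbolic, so we may assume that $\tau$ is anisotropic. Put
$M=F(\sigma)$. Then $\tau_M$ is anisotropic by Lemma \ref{lemma:subform}, and
$K\otimes_FM=K(\sigma)$ is a field. By $(i)$, $\tau$ is anisotropic over
$M(\rho)$, whereas $\sigma$ is isotropic there. Hence $\sigma$ and $\tau$ are not
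isometric over the subfield $F(\rho)$ of $M(\rho)$.
\end{proof}

\section{Totally linked Pfister forms}

Let $\pi$ and $\pi'$ be $n$-fold Pfister forms over $F$. Following \cite{CDL}, we
call $\pi$ \emph{totally linked to} $\pi'$ if each quadratic field extension of
$F$ that splits $\pi$ also splits $\pi'$. We call the forms \emph{totally linked}
if this holds in both directions. The word \emph{separably} or \emph{inseparably}
is added when only extensions of that type are considered.

All our fields come from the following standard construction.

\begin{lemma}\label{lemma:tower}
Let $\CC$ be a class of field extensions of $F$ that contains $F$ and is closed
under unions of chains. Then there is a field $E\in\CC$ with this property: a
quadratic form over $E$ that is isotropic over some extension of $E$ in $\CC$ is
already isotropic over $E$.
\end{lemma}

\begin{proof}
Given $M\in\CC$, index the quadratic forms with coefficients in $M$ as
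$(\varphi_i)_{i<\lambda}$ for some ordinal $\lambda$. Put $M_0=M$. Let $M_{i+1}$
be an extension of $M_i$ in $\CC$ over which $\varphi_i$ is isotropic if one
exists, and let $M_{i+1}=M_i$ otherwise. Take unions at limit ordinals, and put
$M^+=M_\lambda\in\CC$. Let $E\in\CC$ be the union of the chain
$F\subseteq F^+\subseteq F^{++}\subseteq\ldots$.

A form over $E$ has its coefficients in some member $M$ of this chain, so it is
one of the corresponding $\varphi_i$. If it is isotropic over an extension of $E$
in $\CC$, then that extension contains $M_i$. Hence the form is isotropic over
$M_{i+1}\subseteq E$.
\end{proof}

Let $\CC_F$ be the class of extensions $L/F$ such that non-isometric $n$-fold
Pfister forms over $F$ stay non-isometric over $L$. It is closed under unions of
chains, since an isometry involves only finitely many scalars. Comparison with
the hyperbolic form shows that anisotropic $n$-fold Pfister forms over $F$ stay
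anisotropic over every $L\in\CC_F$.

\begin{thm}\label{thm:main}
There is a field $E\in\CC_F$ such that every quadratic field extension of $E$
splits every $n$-fold Pfister form over $E$.

In particular, if $\pi$ and $\pi'$ are non-isometric anisotropic $n$-fold Pfister
forms over $F$, then $\pi_E$ and $\pi'_E$ are anisotropic, non-isometric, and
totally separably and inseparably linked.
\end{thm}

\begin{proof}
Let $E$ be given by Lemma \ref{lemma:tower} for $\CC=\CC_F$. Let $\sigma$ be an
$n$-fold Pfister form over $E$, let $K/E$ be a quadratic field extension, and put
$\rho=\rho(\sigma,K)$. By Proposition \ref{prop:key}, $(ii)$, we have
$E(\rho)\in\CC_F$. As $\rho$ is isotropic over $E(\rho)$, it is isotropic over
$E$. Hence $K$ splits $\sigma$ by Lemma \ref{lemma:rho}, $(a)$.
\end{proof}

This completes the proof of \cite[(5.7)]{CDL}. To separate the two kinds of
linkage, we exempt one quadratic extension from the construction.

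\begin{prop}\label{prop:exempt}
Let $\pi$ be an $n$-fold Pfister form over $F$ and let $K_0/F$ be a quadratic
field extension that does not split $\pi$. Then there is a field $E\in\CC_F$ such
that:
\begin{enumerate}[$(i)$]
\item $M=K_0\otimes_FE$ is a field and does not split $\pi$;
\item every quadratic field extension of $E$ that is not $E$-isomorphic to $M$
splits every $n$-fold Pfister form over $E$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\CC$ consist of the fields $L\in\CC_F$ such that $K_0\otimes_FL$ is a field
over which $\pi$ is anisotropic. This class contains $F$ and is closed under
unions of chains. Let $E$ be given by Lemma \ref{lemma:tower}, so that $(i)$
holds. Let $\sigma$ be an $n$-fold Pfister form over $E$, let $K\not\simeq_EM$ be
a quadratic field extension of $E$, and put $\rho=\rho(\sigma,K)$. Then
$K\otimes_EM$ is a field. By Proposition \ref{prop:key}, $\pi$ is anisotropic
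over $M(\rho)=K_0\otimes_FE(\rho)$, and $E(\rho)\in\CC_F$. Thus $E(\rho)\in\CC$,
so $\rho$ is isotropic over $E$ and $K$ splits $\sigma$.
\end{proof}

The next statement contains both \cite[(5.4)]{CDL} and \cite[(5.5)]{CDL}.

\begin{cor}\label{cor:indep}
Let $\pi$ and $\pi'$ be anisotropic $n$-fold Pfister forms over $F$. Suppose that
some separable (resp.~inseparable) quadratic extension $K_0/F$ splits $\pi'$ but
not $\pi$. Then there is an extension $E/F$ over which both forms are anisotropic
and:
\begin{enumerate}[$(i)$]
\item $\pi_E$ is totally linked to $\pi'_E$;
\item $\pi'_E$ is not totally separably (resp.~inseparably) linked to $\pi_E$;
\item $\pi_E$ and $\pi'_E$ are totally inseparably (resp.~separably) linked.
\end{enumerate}
\end{cor}

\begin{proof}
Take $E$ and $M$ as in Proposition \ref{prop:exempt}. The extension $M/E$ has the
same type as $K_0/F$, and it splits $\pi'_E$ but not $\pi_E$. All other quadratic
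extensions of $E$ split both forms.
\end{proof}

The generic forms considered in \cite[(5.9)]{CDL} satisfy all these hypotheses.

\begin{ex}\label{ex:generic}
Let $k$ be a field and let $F=k(x_1,\ldots,x_n,y_1,\ldots,y_n)$ be the rational
function field in $2n$ variables. Then $\pi=\pfr{x_1,\ldots,x_n}$ and
$\pi'=\pfr{y_1,\ldots,y_n}$ are anisotropic over $F$, and there are quadratic
extensions of both types that split $\pi'$ but not $\pi$.
\end{ex}

\begin{proof}
The form $[1,x_n]$ is anisotropic over $k(x_n)$, as $x_n\notin\wp(k(x_n))$. If
$\varphi$ is anisotropic over a field $N$, then its values on nonzero vectors
over $N[t]$ have even degree, so $\varphi\perp t\varphi$ is anisotropic over
$N(t)$. Hence $\pi$ is anisotropic over $k(x_1,\ldots,x_n)$, and so over $F$. The
same holds for $\pi'$ by symmetry. The fields $F(\theta)$ with
$\theta^2+\theta=y_n$ and with $\theta^2=y_1$ both split $\pi'$. They are purely
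transcendental over $k(x_1,\ldots,x_n)$, so they do not split $\pi$.
\end{proof}

\begin{remark}\label{rem:not2}
In characteristic different from $2$, write $\pi=\qf{1,-a}\perp\pi_0$ and
$K=F(\theta)$ with $\theta^2=c$, and set $\rho(\pi,K)=\qf{1,-ac}\perp\pi_0$. This
form is nonsingular of determinant $c$, and its value at $(x,y,w)$ is
$\pi_K(x,\theta y,w)$. Since $n$-fold Pfister forms have determinant $1$, Lemma
\ref{lemma:rho} still holds. The proofs of Theorem \ref{thm:main} and Proposition
\ref{prop:exempt} then apply unchanged, and give \cite[(5.10), (5.11)]{CDL}.
\end{remark}

\section{Totally linked quaternion algebras}

\subsection{Quadratic subfields}

Taking norm forms gives a bijection between isomorphism classes of quaternion
algebras and isometry classes of $2$-fold Pfister forms. It is compatible with
scalar extension, and division algebras correspond to anisotropic forms
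\cite[\S12]{EKM}. A quadratic field extension embeds in a quaternion algebra if
and only if it splits the algebra \cite[\S14]{Draxl}. Hence the case $n=2$ of
Theorem \ref{thm:main}, Corollary \ref{cor:indep} and Example \ref{ex:generic}
reads as follows.

\begin{cor}
Every field $F$ has an extension $E$ such that non-isomorphic quaternion
$F$-algebras stay non-isomorphic over $E$ and every quaternion $E$-algebra
contains every quadratic field extension of $E$. Moreover, over suitable fields
there are pairs of quaternion division algebras that share all their inseparable
but not all their separable quadratic subfields, and pairs for which the reverse
holds.
\end{cor}

If $F$ has infinitely many non-isomorphic quaternion division algebras, then so
does $E$, and all of them are totally linked. This is \cite[(6.3)]{CDL}.

\subsection{The degree of imperfection}

By \cite[(6.5)]{CDL}, for $n=2$ one can also require that $E$ have only one
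inseparable quadratic extension. Our field has this property automatically.

\begin{prop}
Suppose that there is an anisotropic $n$-fold Pfister form over $F$. Then the
field $E$ constructed in the proof of Theorem \ref{thm:main} satisfies
$[E:E^2]=2^{n-1}$.
\end{prop}

\begin{proof}
A form $\qf{c_1,\ldots,c_m}$ over $E$ is anisotropic exactly when the $c_i$ are
linearly independent over $E^2$. An anisotropic $n$-fold Pfister form over $E$
dominates such a form with $m=2^{n-1}$, so $[E:E^2]\geq2^{n-1}$.

Suppose that $\psi=\qf{c_1,\ldots,c_m}$ is anisotropic over $E$ and $m>2^{n-1}$.
Let $\sigma\not\simeq\tau$ be $n$-fold Pfister forms over $E$ with $\tau$
anisotropic, and put $M=E(\sigma)$. Then $\tau_M$ is anisotropic by Lemma
\ref{lemma:subform}. As $E(\sqrt{c_1},\ldots,\sqrt{c_m})\otimes_EM$ is a field,
the $\sqrt{c_i}$ stay linearly independent over $M$. Thus $\psi_M$ is
anisotropic, and hence irreducible. The polar form of $\tau_M$ is nondegenerate,
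so it cannot vanish on a subspace of dimension $m$. By Theorem \ref{thm:facts},
$(c)$, the form $\tau$ is therefore anisotropic over $M(\psi)$, whereas $\sigma$
is isotropic there. So $\sigma$ and $\tau$ are not isometric over $E(\psi)$. It
follows that $E(\psi)\in\CC_F$, and then $\psi$ is isotropic over $E$ by the
choice of $E$. This is a contradiction.
\end{proof}

\end{document}
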